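\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{innerass}{Assumption}
\newenvironment{ass}[1]{\renewcommand\theinnerass{#1}\innerass}{\endinnerass}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sC}{\mathsf C}
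\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[An integral test on the division rate]{Parasite infection in a cell population:\\ an integral test on the division rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the model of Marguet and Smadi for a parasite infection in a population of dividing cells. Their law of large numbers requires a linear division rate, a linear growth of the parasites, a constant death rate, and jumps with a sixth moment. We prove an almost sure law of large numbers for general division rates $r$ tending to infinity, with nonlinear growth and a bounded death rate. It holds under a moment condition on the jumps which depends on $r$, and we show that the exponent in this condition is optimal. When $r$ is nondecreasing, the law of large numbers holds and the infection is contained, whatever the jump measure, if and only if $\int^\infty dx/(xr(x))<\infty$.
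\end{abstract}

\maketitle

\section*{Introduction}

We consider a population of cells infected by parasites. The quantity of parasites in a cell, which we call its load, follows a diffusion with positive jumps. A cell with load $x$ divides at rate $r(x)$ and dies at rate $q(x)$, and a division splits the load at random between the two daughters. A cell which divides faster when it is more infected dilutes its parasites. We ask how fast $r$ must grow for this mechanism to contain the infection, and for the distribution of the loads to stabilise.

Models of this kind go back to Kimmel \cite{Kimmel}. Bansaye and Tran \cite{BT} studied Feller diffusions in dividing cells, and Marguet and Smadi \cite{MS} added general coefficients, jumps and deaths. For $r(x)=\alpha x+\beta$, a linear drift, a constant death rate and a jump measure with a sixth moment, \cite[Theorem 6.4]{MS} is a law of large numbers in $\mathbb L^2$. It is based on \cite{Marguet} and is used to show that the infection stays moderate. Linearity is essential to that proof, since it makes the mean number of cells explicit. The manuscript \cite{MS} was later developed into \cite{MS2} and \cite{MS3}, and \cite{MS2} also bounds ratios of expected numbers of cells for some nonlinear rates. General strong laws, such as that of Bansaye, Berah and Cloez \cite{BBC}, take as hypotheses the convergence of the first moment semigroup and an $L\log L$ condition.

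We first prove an almost sure law of large numbers in which $r$ may tend to infinity arbitrarily slowly and need not be monotone, the drift may be nonlinear, and the death rate may depend on the load (Theorem \ref{thm:lln}). If $r$ is nondecreasing and the jump rate is at most linear in the load, the hypothesis on the jump measure $\pi$ reads
\[
\int_1^\infty z\,e^{KT(z)}\pi(dz)<\infty,\qquad T(z)=\int_1^z\frac{dx}{x\,r(x)},
\]
for some $K$ above a critical value. It is no restriction when $T$ is bounded. One might hope that it can always be dropped, but this is false. For every nondecreasing unbounded $r$ with $T(\infty)=\infty$, we construct models in which the integral converges at the critical exponent, and yet almost all cells are heavily infected at a sequence of times tending to infinity (Theorem \ref{thm:counter}). The two results give the integral test of the abstract (Corollary \ref{cor:test}).

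Our proof does not use the inhomogeneous auxiliary process of \cite{MS}. The returns of the cell lines to a fixed load form a Crump--Mode--Jagers process, to which we apply Nerman's ratio theorem \cite{Nerman}. The use of returns to a point, and the comparison of the Malthusian exponent with the growth rates at $0$ and $\infty$, come from the work of Bertoin and Watson on growth-fragmentations \cite{BW1,BW2}; see also \cite{HW}. The new ingredient is the family of Lyapunov functions $xe^{\pm KT(x)}$. They show that a large load $z$ needs a time proportional to $T(z)$ to be broken into loads of order one. If this delay is unbounded, the progeny of a single large jump can suddenly outnumber the rest of the population.

Section \ref{sec:model} defines the process. Section \ref{sec:lln} states the law of large numbers, and Section \ref{sec:test} its optimality and the integral test. Sections \ref{sec:tools} and \ref{sec:proofs} contain the proofs, apart from a lemma on a single cell which is proved in the appendix.

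We write $\R_+=[0,\infty)$, $\id$ for the identity function, and $\nu(f)$ for the integral of $f$ against a measure $\nu$. Under $\P_x$ the population starts from one cell with load $x$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Definition of the population process}\label{sec:model}

\subsection{Parasites in a cell}
During the life of a cell, its load solves
\begin{equation}\label{sde}
\fX_t=x+\int_0^tg(\fX_s)ds+\int_0^t\sqrt{2\sigma^2(\fX_s)}\,dB_s+\int_0^t\int_0^{p(\fX_{s-})}\int_0^\infty z\,\widetilde Q(ds,dv,dz).
\end{equation}
Here $B$ is a Brownian motion and $\widetilde Q$ is an independent compensated Poisson measure with intensity $ds\,dv\,\pi(dz)$. This is the equation of \cite{MS} without stable jumps, as in their law of large numbers.

\subsection{Division and death}
A cell with load $x$ dies at rate $q(x)\ge0$. At rate $r(x)$ it is replaced by two cells with loads $\Theta x$ and $(1-\Theta)x$, where $\Theta\in(0,1)$ has the same law as $1-\Theta$. Distinct cells evolve independently. Let $V_t$ be the set of cells alive at time $t$ and $N_t$ its cardinality. For $u\in V_t$ and $s\le t$, let $X^u_s$ be the load of the ancestor of $u$ at time $s$. We set
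\[
Z_t=\sum_{u\in V_t}\delta_{X^u_t},\qquad M_tf(x)=\E_x[Z_t(f)],
\]
and we denote by $(\cF_t)$ the filtration of the population.

\subsection{Assumptions and existence}
The following two assumptions are in force throughout. The first consists of points i)--iii) of Assumption EU in \cite{MS}.

\begin{ass}{\textbf{R}}[Regularity]
The functions $r$ and $p$ are locally Lipschitz, $p$ is nondecreasing, and $\sigma$ is locally H\"older of index $1/2$. On each compact set, $|g(x)-g(y)|\le C|x-y|(1-\ln|x-y|)$ when $0<|x-y|\le1$. Moreover $g(0)=\sigma(0)=p(0)=0$ and $\int(z\wedge z^2)\pi(dz)<\infty$.
\end{ass}

Then \eqref{sde} has a unique nonnegative strong solution up to explosion, and $0$ is absorbing; see \cite[Proposition 1]{PP} and \cite[Appendix A]{MS}. If $p\equiv0$ we take $\pi=0$.

\begin{ass}{\textbf{UD}}[Unbounded Division]\leavevmode
\begin{itemize}
\item[i)] The function $r$ is positive and $r(x)\to\infty$ as $x\to\infty$. The function $q$ is continuous and bounded, and $\limsup_{x\to\infty}g(x)/x<\infty$.
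\item[ii)] The function $\sigma$ is positive on $(0,\infty)$, and
\[
\mathfrak n(x):=\frac{\sigma^2(x)}{x^2}+p(x)\int_0^\infty\Big(\frac{z^2}{x^2}\wedge\frac zx\Big)\pi(dz)=o(r(x)),\qquad x\to\infty.
\]
\end{itemize}
\end{ass}

\begin{prop}\label{prop:exist}
Almost surely, on every bounded time interval the loads are bounded and finitely many cells are born. Moreover
\[
M_t(1+\id)(x)+\E_x\Big[\sup_{s\le t}N_s\Big]\le Ce^{Ct}(1+x),\qquad x,t\ge0.
\]
\end{prop}

\section{Unbounded division rate, bounded death rate}\label{sec:lln}

The behaviour of the population depends on three growth rates:
\begin{gather*}
\lambda_0=r(0)-q(0),\qquad \Lambda=\limsup_{x\to\infty}\Big(\frac{g(x)}x-q(x)\Big),\\
\lambda=\inf\Big\{\gamma\in\R:\int_0^\infty e^{-\gamma t}M_t\one_{[1/2,2]}(1)\,dt<\infty\Big\}.
\end{gather*}
They are the growth rates of the healthy cells, of the parasites hosted by heavily infected cells, and of the moderately infected cells. We also set
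\[
\bar\lambda=\lambda\vee\lambda_0,\qquad \mu=-2\E[\Theta\ln\Theta]>0,\qquad r_*(x)=\inf_{y\ge x}r(y),\qquad T(x)=\int_1^x\frac{dy}{y\,r_*(y)}.
\]
For $K\ge0$, our moment condition is
\begin{equation}\tag{$\mathbf M_K$}\label{MK}
\lim_{x\to\infty}\frac{p(x)}x\int_{(x,\infty)}z\big(e^{K(T(x+z)-T(x))}-1\big)\pi(dz)=0.
\end{equation}
It is trivial for $K=0$. If $p(x)=O(x)$, it is equivalent to $\int_1^\infty ze^{KT(z)}\pi(dz)<\infty$. In that case it holds for every $K$ when $T$ is bounded. Since $T(z)=o(\ln z)$, it also holds for every $K$ when $\int_1^\infty z^{1+\eps}\pi(dz)<\infty$ for some $\eps>0$.

We shall also use the condition of \cite{MS} which allows a cell to lose all its parasites.
\begin{itemize}
\item[\textbf{(LN0)}] There are $a\in(0,1)$ and $\eta>0$ such that, for all small $x>0$,
\[
\frac{g(x)}x-a\frac{\sigma^2(x)}{x^2}\le-\ln(1/x)\big(\ln\ln(1/x)\big)^{1+\eta}.
\]
\end{itemize}

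The survival of the cells and the persistence of the infection are the events
\[
\cS=\{N_t\ge1\text{ for all }t\},\qquad \cP=\Big\{\limsup_{t\to\infty}\max_{u\in V_t}X^u_t>0\Big\}\subset\cS.
\]
On $\cS\setminus\cP$ it is clear that $Z_t/N_t\to\delta_0$. For $\Delta\ge0$ and a bounded measurable function $F$ on the Skorokhod space $\mathbb D([0,\Delta],\R_+)$, let
\[
Z_t[F]=\sum_{u\in V_{t+\Delta}}F(X^u_{t+s},s\le\Delta),\qquad \overline F_t=\frac{Z_t[F]}{N_{t+\Delta}\vee1},\qquad \widehat F_t(x)=\frac{\E_x[Z_t[F]]}{\E_x[N_{t+\Delta}]}.
\]
By the Many-to-One formula, $\widehat F_t(x)$ is the expectation of $F$ along the auxiliary process of \cite{MS}. Their law of large numbers compares $\overline F_t$ with $\widehat F_t(x)$.

\begin{thm}\label{thm:lln}
Assume that $\bar\lambda>0$ and that \eqref{MK} holds for some $K\ge0$ such that
\begin{equation}\label{gap}
K\mu>\Lambda-\bar\lambda.
\end{equation}
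The following statements hold under $\P_x$, for every $x>0$ and all $\Delta,F$ as above.
\begin{itemize}
\item[i)] Suppose that $\lambda>\lambda_0$. Then $\P_x(\cP)>0$. There is a probability measure $\Pi\ne\delta_0$ on $\R_+$, with finite mean and independent of $x$, such that $\Pi M_t=e^{\lambda t}\Pi$ and, almost surely on $\cP$,
\[
\frac{Z_t}{N_t}\to\Pi\ \text{ weakly},\qquad \frac{\ln N_t}t\to\lambda\qquad(t\to\infty).
\]
Let $\Pi_\Delta(F)=e^{-\lambda\Delta}\int\E_y[Z_0[F]]\,\Pi(dy)$. Then $\widehat F_t(x)\to\Pi_\Delta(F)$, and
\[
\one_{\cP}\big(\overline F_t-\Pi_\Delta(F)\big)\to0
\]
in $\mathbb L^2$, and almost surely along every deterministic sequence with $t_n/\ln n\to\infty$.
\item[ii)] Suppose that $\lambda\le\lambda_0$, and that either $r-q\ge\lambda_0$ on $\R_+$ or \textbf{(LN0)} holds. Then $Z_t/N_t\to\delta_0$ weakly, almost surely on $\cS$.
\item[iii)] Suppose that \textbf{(LN0)} holds. Almost surely outside $\cP$, the parasites disappear in finite time. In $\mathbb L^2$,
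\[
\overline F_t\to\begin{cases}\Pi_\Delta(F)\one_{\cP}+F(0)\one_{\cS\setminus\cP}&\text{if }\lambda>\lambda_0,\\ F(0)\one_{\cS}&\text{if }\lambda\le\lambda_0.\end{cases}
\]
\end{itemize}
\end{thm}

For a linear drift and a constant death rate the dichotomy is explicit. It depends on $r$ only through $r(0)$, and not at all on the law of $\Theta$.

\begin{prop}\label{prop:linear}
Assume that $g(x)=gx$, that $q$ is constant, that $\mathfrak n$ is bounded at infinity, and that \eqref{MK} holds for some $K>0$. Then $\lambda\le g-q$, with equality if $g>r(0)$. Consequently $\bar\lambda=\max(g,r(0))-q$, inequality \eqref{gap} holds, and $\lambda>\lambda_0$ if and only if $g>r(0)$.
\end{prop}

\begin{rem}
In \cite[Section 3]{MS}, $r(x)=\alpha x+\beta$ and $\sigma^2(x)+p(x)=O(x^2)$. Then $\mathfrak n(x)=o(x)$ and $T(\infty)-T(x)\le1/(\alpha x)$, so \eqref{MK} holds for all $K$. Theorem \ref{thm:lln} therefore needs neither the sixth moment of $\pi$ nor the condition $xp'(x)\ge p(x)$. Proposition \ref{prop:linear} applies as soon as $\int z^2\pi(dz)<\infty$.

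Our only additional hypothesis in this setting is $\sigma>0$, and some hypothesis of this kind is needed. If $\sigma=p=0$ and $\Theta=1/2$, all loads at time $t$ have the form $xe^{gt}2^{-k}$, so $Z_t/N_t$ has no limit which charges $(0,\infty)$.

The case $g>\max(\beta,q)$ calls for two corrections to the statements in \cite{MS}. The infected cells then keep a positive proportion on $\cP$, even under \textbf{(LN0)}, contrary to \cite[Proposition 3.1 ii)]{MS}. If moreover $\beta>q$, the limit in iii) is not constant on $\cS$, so that \cite[Theorem 6.4]{MS} has to be restricted to $\cP$.
\end{rem}

\section{Containment or loss of containment}\label{sec:test}

We say that the infection is \emph{contained} if, almost surely on $\cS$,
\[
\lim_{\ell\to\infty}\liminf_{t\to\infty}\frac{Z_t([0,\ell])}{N_t}=1.
\]
This holds in all the cases covered by Theorem \ref{thm:lln}. The next result shows that, as soon as $T$ is unbounded, one cannot allow equality in \eqref{gap}.

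\begin{thm}\label{thm:counter}
Let $r$ be positive, locally Lipschitz, nondecreasing and unbounded, with $T(\infty)=\infty$, and let $K\ge0$. Take $q=0$, $\Theta=1/2$ and $\sigma(x)=p(x)=x\wedge1$. There exist a drift $g$, which is linear if $K=0$, and a finite measure $\pi$, such that Assumptions \textbf{R} and \textbf{UD} hold,
\[
\int ze^{KT(z)}\pi(dz)<\infty,\qquad\lambda>\lambda_0,\qquad K\mu=\Lambda-\lambda,
\]
and the following properties are satisfied.
\begin{itemize}
\item[i)] For all $x,\ell>0$, $\P_x$-almost surely, $\liminf_{t\to\infty}Z_t([0,\ell])/N_t=0$. In particular $\P_x(\cP)=1$.
\item[ii)] There are $\ell_0>0$ and deterministic times $s_n\to\infty$ such that
\[
\frac{\E_1[Z_{s_n}([0,\ell_0])]}{\E_1[N_{s_n}]}\to0\qquad\text{and}\qquad\P_1\Big(\frac{Z_{s_n}([0,\ell_0])}{N_{s_n}}\ge\frac12\Big)\to1.
\]
\end{itemize}
\end{thm}

For instance, if $r(x)=\ln(e+x)$, then $e^{KT(z)}$ is of order $(\ln z)^K$. Hence no single condition $\int_1^\infty z(\ln z)^K\pi(dz)<\infty$ is sufficient for all drifts. In particular the Kesten--Stigum condition ($K=1$) is not sufficient.

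Given $r$, call a model \emph{standard} if it satisfies Assumption \textbf{R}, $g(x)=gx$, $q$ is constant, $\max(g,r(0))>q$, $\sigma>0$ on $(0,\infty)$, and $\sigma(x)+p(x)=O(x)$ at infinity. Nothing more is asked of $\pi$ or $\Theta$.

\begin{cor}\label{cor:test}
Let $r$ be positive, locally Lipschitz, nondecreasing and unbounded. The following statements, in which the initial load $x>0$ is arbitrary, are equivalent.
\begin{itemize}
\item[a)] $\displaystyle\int_1^\infty\frac{dy}{y\,r(y)}<\infty$.
\item[b)] In every standard model, $Z_t/N_t$ converges weakly to a probability measure on $\R_+$, almost surely on $\cS$.
\item[c)] In every standard model the infection is contained.
\item[d)] In every standard model with $g>r(0)$, $\one_{\cP}(\overline F_t-\widehat F_t(x))\to0$ in $\mathbb L^2$ for all $\Delta$ and $F$.
\end{itemize}
\end{cor}

Thus a division rate of order $(\ln x)^{1+\eps}$ contains every standard infection, whereas a rate of order $\ln x$ does not.

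We leave two questions open. Theorem \ref{thm:lln} does not cover the case $\lambda\le\lambda_0$ when both conditions in ii) fail. For the models of Theorem \ref{thm:counter}, we do not decide whether $Z_t/N_t$ itself has a limit in probability.

\section{First moments and regeneration}\label{sec:tools}

\subsection{Frozen populations}
The generators of \eqref{sde} and of $(M_t)$ are
\begin{align*}
\cG f(x)&=g(x)f'(x)+\sigma^2(x)f''(x)+p(x)\int\big(f(x+z)-f(x)-zf'(x)\big)\pi(dz),\\
\cA f(x)&=\cG f(x)+r(x)\big(2\E[f(\Theta x)]-f(x)\big)-q(x)f(x).
\end{align*}
Given a closed set $D\subset\R_+$, we freeze each cell line at the first time its load belongs to $D$. Let $\cL_D$ be the set of frozen cells, $\tau_u$ their freezing times, and $Z^D_t$ the point measure of the unfrozen cells. Conditionally on the history up to freezing, the frozen cells start independent copies of the process. This is the branching property at a stopping line \cite{Jagers}. We set
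\[
M^D_tf(x)=\E_x[Z^D_t(f)],\qquad G^D_\gamma=\int_0^\infty e^{-\gamma t}M^D_t\,dt,\qquad h^D_\gamma(x)=\E_x\Big[\sum_{u\in\cL_D}e^{-\gamma\tau_u}\Big].
\]
We write $y$ for $\{y\}$, and we omit $D$ when it is empty.

Let $f\ge0$ be of class $C^2$, with $\cA f$ locally bounded. Suppose that $\cA f\le\gamma f+\psi_1-\psi_2$ outside $D$, where $\psi_1,\psi_2\ge0$. It\^o's formula, localisation and Fatou's lemma give, for every bounded stopping time $t$,
\begin{multline}\label{ito}
\E_x\Big[e^{-\gamma t}Z^D_t(f)+\sum_{u\in\cL_D,\,\tau_u\le t}e^{-\gamma\tau_u}f(X^u_{\tau_u})+\int_0^te^{-\gamma s}Z^D_s(\psi_2)ds\Big]\\
\le f(x)+\E_x\Big[\int_0^te^{-\gamma s}Z^D_s(\psi_1)ds\Big].
\end{multline}

The positivity of $\sigma$ is used only through the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:cell}\leavevmode
\begin{itemize}
\item[i)] Let $I\subset(0,\infty)$ be a compact interval and $\delta>0$. There is $c>0$ such that for all $x,y\in I$, with $\P_x$-probability at least $c$, the initial cell reaches the load $y$ before time $\delta$ without dividing, dying or leaving $(x\wedge y-\delta,\,x\vee y+\delta)$.
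\item[ii)] The law of $Z_1$ under $\P_x$ is continuous in $x\in(0,\infty)$ for the total variation distance.
\end{itemize}
\end{lemma}

By i) and the strong Markov property, a property of the population which is invariant under time shifts and holds $\P_1$-almost surely also holds $\P_x$-almost surely for every $x>0$. We shall therefore prove such properties only for $x=1$.

\subsection{Lyapunov functions}
We regularise $T$ by setting, for $x>0$,
\[
S(x)=\int_0^1T(xe^{-s})\,ds,\qquad\varrho(x)=xS'(x)=T(x)-T(x/e).
\]
Then $S$ is $C^2$, $\varrho$ is nonincreasing and tends to $0$, and $x\varrho'(x)$ is bounded. For all $x,\theta>0$,
\begin{equation}\label{S}
\frac1{r(x)}\le\varrho(x)\le\frac1{r_*(x/e)},\qquad T(x/e)\le S(x)\le T(x),\qquad S(\theta x)-S(x)\le\varrho(x)\ln\theta.
\end{equation}
The last inequality expresses that $S$ is a concave function of $\ln x$.

\begin{lemma}\label{lem:lyap}
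Assume \eqref{MK} for some $K\ge0$. Let $c_0>0$, and let $U\ge1$ be a $C^2$ function on $\R_+$ which equals $xe^{KS(x)}-c_0$ for large $x$. Then $\cA U$ is locally bounded, and
\[
\lim_{x\to0}\frac{\cA U(x)}{U(x)}=\lambda_0,\qquad\limsup_{x\to\infty}\frac{\cA U(x)}{U(x)}\le\Lambda-K\mu.
\]
In particular, for every $\gamma>\max(\lambda_0,\Lambda-K\mu)$ there is a compact interval $I\subset(0,\infty)$, containing $1$ and $2$, such that
\begin{equation}\label{lyap}
\cA U\le\gamma U+C\one_I.
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{MK} implies $\int_1^\infty ze^{KT(z)}\pi(dz)<\infty$, so the integral in $\cG U$ is locally bounded. The limit at $0$ follows from $g(0)=\sigma(0)=p(0)=0$.

Let $v(x)=xe^{KS(x)}$ and $k=K\varrho(x)$, with $x$ so large that $k\le1$. We have $xv'/v=1+k$ and $x^2v''/v\le k(1+k)\le2k$. For a jump $z=yx$,
\[
\frac{v(x+z)-v(x)-zv'(x)}{v(x)}=(1+y)e^{K(S(x+z)-S(x))}-1-(1+k)y.
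\]
If $y\le1$, this is at most $(1+y)^{1+k}-1-(1+k)y\le ky^2$, by \eqref{S}. If $y>1$, we use $S(x+z)-S(x)\le T(x+z)-T(x)+\varrho(x)$ and bound it by
\[
2y\big(e^{K(S(x+z)-S(x))}-1\big)\le6y\big(e^{K(T(x+z)-T(x))}-1\big)+4ky.
\]
For the divisions, \eqref{S} and $\E[\Theta]=1/2$ give
\[
\frac{2\E[v(\Theta x)]}{v(x)}-1\le2\E[\Theta^{1+k}]-1=-k(\mu+o(1)).
\]
Adding these bounds and using \eqref{MK}, we obtain
\[
\frac{\cA v(x)}{v(x)}\le(1+k)\frac{g(x)}x-q(x)+4k\,\mathfrak n(x)-k\,r(x)(\mu+o(1))+o(1).
\]
Since $k\to0$, $\mathfrak n=o(r)$ and $kr(x)\ge K$, the upper limit is at most $\Lambda-K\mu$.

Finally $U=v-c_0+\chi$, where $\chi$ is bounded and vanishes for large $x$. For large $x$,
\[
\cA U(x)-\cA v(x)=-c_0(r(x)-q(x))+2r(x)\E[\chi(\Theta x)]=-(c_0+o(1))r(x)\le0.\qedhere
\]
\end{proof}

From now on $U$ denotes such a function with $c_0=1$. Note that $U(x)\ge c(1+x)$.

\begin{proof}[Proof of Proposition \ref{prop:exist}]
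Take $K=0$, so that $\cA U\le CU$. Up to a possible explosion, $e^{-Ct}Z_t(U)$ is a nonnegative local supermartingale, hence is almost surely bounded. On bounded time intervals the number of cells, their loads and the total division rate are thus bounded, which excludes explosion. The bound on $M_t$ follows from \eqref{ito}. Finally $\sup_{s\le t}N_s$ is at most $N_t$ plus the number of deaths before $t$, whose mean is at most $\|q\|_\infty\int_0^tM_s1(x)\,ds$.
\end{proof}

Under \textbf{(LN0)}, the constraint $\gamma>\lambda_0$ disappears if only infected cells are counted.

\begin{lemma}\label{lem:LN0}
Assume \eqref{MK} and \textbf{(LN0)}. There is a function $\widetilde U$ with $\widetilde U(0)=0$ and $U\le\widetilde U\le2U$ on $(0,\infty)$, to which \eqref{ito} applies, such that
\[
\lim_{x\downarrow0}\cA\widetilde U(x)=-\infty,\qquad\limsup_{x\to\infty}\frac{\cA\widetilde U(x)}{\widetilde U(x)}\le\Lambda-K\mu.
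\]
Moreover there is $t_0$ such that the probability that the initial cell reaches $0$ before time $t_0$ is bounded away from zero, uniformly for initial loads in a compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $w(0)=0$ and $w(x)=(\ln\ln(1/x))^{-\eta/2}$ near $0$. Then $xw''/w'\to-1$ at $0$. We can thus extend $w$ to a concave nondecreasing function, bounded by $1/2$, of class $C^2$ on $(0,\infty)$ and constant on $[1,\infty)$. By concavity the jump term in $\cG w$ is nonpositive. Hence, for small $x$,
\[
\cG w(x)\le xw'(x)\Big(\frac{g(x)}x-a\frac{\sigma^2(x)}{x^2}\Big)\le-\frac\eta2\big(\ln\ln(1/x)\big)^{\eta/2}.
\]
The function $\widetilde U=(U+w)\one_{(0,\infty)}$ has the required behaviour at $0$. Its behaviour at infinity follows from the proof of Lemma \ref{lem:lyap} with $c_0=1-w(1)$. To obtain \eqref{ito} for $\widetilde U$, discard the cell lines when they enter $[0,\eps]$, and let $\eps\to0$.

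Choose $\eps$ such that $\cG w\le-1$ on $(0,\eps)$, and $y\in(0,\eps)$ with $w(y)<w(\eps)$. Started from $y$, the process $\fX$ leaves $(0,\eps)$ in finite mean time, and it does so upwards with probability at most $w(y)/w(\eps)<1$. Since $r+q$ is bounded on $[0,\eps]$, a cell with load $y$ reaches $0$ with positive probability. We conclude with Lemma \ref{lem:cell} i).
\end{proof}

\subsection{Thinning}
Let $\gamma>0$. A \emph{$\gamma$-thinning} is a subpopulation selected as follows, possibly with extra randomness. The initial cell is selected. When a selected cell divides, one or both of its daughters are selected, in such a way that a cell with load $x$ produces two selected daughters at rate exactly $\gamma+q(x)$. Cell lines may be frozen. Let $n_t$ be the number of selected unfrozen cells, and set
\[
\fM_t=e^{-\gamma t}n_t+\sum_{u\text{ selected},\ \tau_u\le t}e^{-\gamma\tau_u}.
\]
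This is a nonnegative local martingale, so $\E[n_t]\le e^{\gamma t}$. Its predictable bracket is at most $(\gamma+2\|q\|_\infty)\int_0^te^{-2\gamma s}n_s\,ds$. Hence $\fM$ is bounded in $\mathbb L^2$, and
\begin{equation}\label{thin}
\E[\fM_\infty]=1,\qquad\E[\fM_\infty^2]\le2+2\|q\|_\infty/\gamma.
\end{equation}

\begin{lemma}\label{lem:descent}
Under the hypotheses of Theorem \ref{thm:lln}, there are $L\ge2$ and $\theta_0\in(0,1/2]$ with the following property. For every $x>L$ there is a $\bar\lambda$-thinning, frozen in $[0,L]$, whose frozen cells have loads in $[\theta_0L,L]$ and satisfy $\sum_ue^{-\bar\lambda\tau_u}=\fM_\infty$. Consequently, for $\eps>0$ and $y\in\{1,2\}$,
\begin{equation}\label{descent}
\inf_{x\ge\eps}h^y_{\bar\lambda}(x)>0,\qquad\inf_{x\ge\eps}\P_x(\cL_y\ne\emptyset)>0.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\theta_0$ with $\P(\theta_0\le\Theta\le1-\theta_0)\ge1/2$. By \eqref{gap} and Lemma \ref{lem:lyap}, there are $\gamma<\bar\lambda$ and $L\ge2$ such that $\cA U\le\gamma U$ and $r\ge2(\bar\lambda+q)$ on $(L,\infty)$. At a division, always select the larger daughter. If $\theta_0\le\Theta\le1-\theta_0$, select the other one as well, with the probability which gives the required rate. As \eqref{sde} has no negative jumps, the selected frozen cells have loads in $[\theta_0L,L]$. By \eqref{ito}, $e^{-\bar\lambda t}\E_x[n_t]\le e^{(\gamma-\bar\lambda)t}U(x)\to0$, which identifies $\fM_\infty$.

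By \eqref{thin} and the Cauchy--Schwarz inequality, $\P_x(\fM_\infty>0)\ge c$. We obtain \eqref{descent} by applying Lemma \ref{lem:cell} i) to the frozen cells, or to the initial cell if $\eps\le x\le L$.
\end{proof}

\subsection{The embedded Crump--Mode--Jagers process}
We work under $\P_1$. Along a cell line, let $R_0=0$. Let $R_{n+1}$ be the first time after $R_n$ at which the load equals $1$, having taken the value $2$ since $R_n$. A cell observed at one of these times is called a \emph{regeneration}. Its \emph{cluster} consists of the cell lines issued from it, each followed until its next regeneration.

The clusters are independent and identically distributed, so the regenerations form a Crump--Mode--Jagers process. For a given cluster, let $\xi$ be the point process of the ages at which it produces regenerations. Let $\sC_t$ be the point measure of its loads at age $t$, with $\sC_t=0$ for $t<0$. If $b_i$ denotes the time of regeneration $i$, then
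\begin{equation}\label{cmj}
Z_t=\sum_i\sC^i_{t-b_i},\qquad\hat\xi(\gamma):=\E\Big[\int e^{-\gamma t}\xi(dt)\Big]=h^2_\gamma(1)\,h^1_\gamma(2).
\end{equation}
The intensity of $\xi$ has no atom at $0$. By Lemma \ref{lem:cell} i) it charges every interval $(0,\delta)$, so it is non-lattice. Summing over generations, we get for $f\ge0$
\begin{equation}\label{green}
G_\gamma f(1)=\nu_\gamma(f)\sum_{n\ge0}\hat\xi(\gamma)^n,\qquad\nu_\gamma(f):=\int_0^\infty e^{-\gamma t}\E[\sC_t(f)]dt=G^2_\gamma f(1)+h^2_\gamma(1)G^1_\gamma f(2).
\end{equation}

\begin{lemma}\label{lem:green}
Let $I\subset(0,\infty)$ be compact, $y\in\{1,2\}$ and $\gamma\in\R$. Then $G^y_\gamma\one_I\le Ch^y_\gamma$. If $\gamma>\lambda$, then $\hat\xi(\gamma)<1$ and $G_\gamma\one_I(1)<\infty$. If $\gamma<\lambda$, then $\hat\xi(\gamma)\ge1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cell} i), $cM^y_t\one_I(x)\le\E_x[\#\{u\in\cL_y:t<\tau_u\le t+1\}]$. Integrating against $e^{-\gamma t}dt$ gives the first bound. If $\hat\xi(\gamma)<1$, this bound and \eqref{green} show that $G_\gamma\one_I(1)<\infty$ for every compact $I\subset(0,\infty)$. If $\hat\xi(\gamma)\ge1$, then $G_\gamma\one_{[1/2,2]}(1)=\infty$, because $\nu_\gamma([1/2,2])>0$. The result follows from the definition of $\lambda$.
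\end{proof}

\begin{lemma}\label{lem:malthus}
Under the hypotheses of Theorem \ref{thm:lln} i), $\hat\xi(\lambda)=1$. There is $\beta\in(0,\lambda)$ such that $\hat\xi(\beta)<\infty$ and, for $y\in\{1,2\}$ and $t\ge0$,
\[
M^y_tU\le Ce^{\beta t}U,\qquad h^y_\beta\le CU,\qquad\E[\sC_t(U)]\le Ce^{\beta t},\qquad\E\Big[\sup_{s\ge0}e^{-\beta s}\sC_s(1)\Big]<\infty.
\]
Moreover $\P_1(\cP)>0$, and $\cP$ is almost surely the event that there are infinitely many regenerations.
\end{lemma}

\begin{proof}
Take \eqref{lyap} with some $\gamma\in(0,\lambda)$, and write $h^y=h^y_\lambda$. By monotone convergence $\hat\xi(\lambda)\le1$, so $h^2(1)$ and $h^1(2)$ are finite and positive.

We first show that $h^y\le CU$. Freezing in $\{1,2\}$ gives $h^1=a_1+h^1(2)a_2$ and $h^2=h^2(1)a_1+a_2$ for some functions $a_1,a_2\ge0$. Hence $ch^1\le h^2\le Ch^1$. Let $x\in I$. By Lemma \ref{lem:cell} i) and the absence of negative jumps, a cell can go from $1$ to $x$ before hitting $2$ if $x\le1$, and from $2$ to $x$ before hitting $1$ if $x>1$. It does so within unit time with probability at least $c$. This gives $h^2(x)\le Ch^2(1)$ in the first case and $h^1(x)\le Ch^1(2)$ in the second. Both functions are therefore bounded on $I$. Freezing in $I$ and using \eqref{ito}, we get $h^y\le(\sup_Ih^y)\,h^I_\lambda\le CU$.

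Now \eqref{ito} with $D=\{y\}$, together with Lemma \ref{lem:green}, yields
\[
(\lambda-\gamma)G^y_\lambda U\le U+CG^y_\lambda\one_I\le CU.
\]
Let $C_1$ be such that $G^y_\lambda U\le C_1U$ for $y=1,2$. Choose $\beta\in(\gamma,\lambda)$ with $(\lambda-\beta)C_1<1$. Since $(G^y_\lambda)^{n+1}=\int_0^\infty\frac{t^n}{n!}e^{-\lambda t}M^y_t\,dt$, we have
\[
G^y_\beta U=\sum_{n\ge0}(\lambda-\beta)^n(G^y_\lambda)^{n+1}U\le CU.
\]
Applying \eqref{ito} with rate $\beta$ now bounds $e^{-\beta t}M^y_tU$ and $h^y_\beta$ by $U+CG^y_\beta\one_I\le CU$. In particular $\hat\xi(\beta)<\infty$. So $\hat\xi$ is continuous at $\lambda$, and $\hat\xi(\lambda)=1$ by Lemma \ref{lem:green}.

Decomposing a cluster at $\cL_2$ gives $\E[\sC_t(U)]\le Ce^{\beta t}(1+h^2_\beta(1))$. By Proposition \ref{prop:exist} and the Markov property at time $n$,
\[
\E\Big[\sup_{n\le s\le n+1}\sC_s(1)\Big]\le C\,\E[\sC_n(U)]\le Ce^{\beta n}.
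\]
The bound on the supremum follows after increasing $\beta$ slightly.

Let $\mathcal I$ be the event that there are infinitely many regenerations. It has positive probability, because $\hat\xi(0)>1$. Regenerations do not accumulate in finite time, so $\mathcal I\subset\cP$. Conversely, by \eqref{descent}, a cell with load above $\eps$ has, with probability bounded below, a descendant which hits $2$ and then $1$, and thus regenerates. Therefore
\[
\P_1(\mathcal I\mid\cF_t)\ge c_\eps\one_{\{Z_t((\eps,\infty))\ge1\}}.
\]
L\'evy's zero-one law along rational times, and the right-continuity of the loads, give $\cP\subset\mathcal I$ almost surely.
\end{proof}

We shall use the following result, which needs no $L\log L$ condition.

\begin{thm}[Nerman {\cite[Theorem 6.3]{Nerman}}]\label{thm:nerman}
Consider a Crump--Mode--Jagers process with birth times $b_i$, whose individuals carry independent copies of $(\xi,\phi_1,\phi_2)$. Here $\xi$ is the reproduction process on $(0,\infty)$, with non-lattice intensity, and $\phi_1,\phi_2$ are nonnegative c\`adl\`ag processes vanishing on $(-\infty,0)$. Assume that, for some $0<\beta<\lambda$,
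\[
\hat\xi(\lambda)=1,\qquad\hat\xi(\beta)<\infty,\qquad\E\Big[\sup_{t\ge0}e^{-\beta t}\phi_j(t)\Big]<\infty\quad(j=1,2).
\]
Then, almost surely on the event that infinitely many individuals are born,
\[
\frac{\sum_i\phi_1^i(t-b_i)}{\sum_i\phi_2^i(t-b_i)}\xrightarrow[t\to\infty]{}\frac{\int_0^\infty e^{-\lambda s}\E[\phi_1(s)]ds}{\int_0^\infty e^{-\lambda s}\E[\phi_2(s)]ds},
\]
provided that the last denominator is positive.
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section \ref{sec:lln}}

\begin{proof}[Proof of Theorem \ref{thm:lln} i)]
Let $\Pi=\nu_\lambda/\nu_\lambda(1)$. It charges $[1/2,2]$, and $\Pi(U)<\infty$ by Lemma \ref{lem:malthus}. For bounded $f\ge0$ and $\gamma>\lambda$,
\[
G_\gamma M_sf(1)=e^{\gamma s}\Big(G_\gamma f(1)-\int_0^se^{-\gamma t}M_tf(1)\,dt\Big).
\]
Multiply by $1-\hat\xi(\gamma)$, use \eqref{green}, and let $\gamma\downarrow\lambda$. This gives $\Pi M_s=e^{\lambda s}\Pi$.

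Let $f\ge0$ be bounded and continuous, or let $f=\one_{\{0\}}$. In both cases $t\mapsto\sC_t(f)$ is c\`adl\`ag, since $0$ is absorbing. By \eqref{cmj} and Lemma \ref{lem:malthus}, Theorem \ref{thm:nerman} applies with $\phi_2(t)=\sC_t(1)$ and with $\phi_1(t)=\sC_t(f)$ or $\phi_1(t)=\sC_{t-s}(1)$. Almost surely on $\cP$,
\begin{equation}\label{ratio}
\frac{Z_t(f)}{N_t}\to\Pi(f),\qquad\frac{N_{t+s}}{N_t}\to e^{\lambda s}.
\end{equation}
A countable convergence-determining family of functions $f$ gives the weak convergence. The second limit gives $t^{-1}\ln N_t\to\lambda$. By Lemma \ref{lem:cell} i), these statements and the positivity of $\P_x(\cP)$ extend to all $x>0$.

The same limits hold for the means. Indeed $e^{-\lambda t}M_tf(1)$ solves a renewal equation for the non-lattice probability measure $e^{-\lambda s}\E[\xi(ds)]$. Its forcing term $e^{-\lambda t}\E[\sC_t(f)]$ is c\`adl\`ag and decays exponentially. By the key renewal theorem, $e^{-\lambda t}M_tf(1)\to\nu_\lambda(f)/|\hat\xi'(\lambda)|$. For general $x$,
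\[
M_tf(x)=M^1_tf(x)+\E_x\Big[\sum_{u\in\cL_1,\,\tau_u\le t}M_{t-\tau_u}f(1)\Big].
\]
Lemma \ref{lem:malthus} and dominated convergence then give
\begin{equation}\label{mean}
e^{-\lambda t}M_tf(x)\to h^1_\lambda(x)\,\nu_\lambda(f)/|\hat\xi'(\lambda)|.
\end{equation}
Since the atoms at $0$ converge too, \eqref{ratio} and \eqref{mean} remain true for every bounded $f$ which is continuous on $(0,\infty)$.

We turn to trajectories, and may assume that $0\le F\le1$. Write $Z_t[F]=\sum_{u\in V_{t-1}}\Gamma_u$, where $\Gamma_u$ is the contribution of the descendants of $u$. Given $\cF_{t-1}$, the variables $\Gamma_u\wedge k$ are independent with means $m_k(X^u_{t-1})$, where $m_k(y)=\E_y[Z_1[F]\wedge k]$. By the Markov property at time $1$ and Lemma \ref{lem:cell} ii), $m_k$ is continuous on $(0,\infty)$. Chebyshev's inequality gives
\[
\P_x\Big(N_{t-1}\ge n^2,\ \Big|\sum_{u\in V_{t-1}}(\Gamma_u\wedge k)-Z_{t-1}(m_k)\Big|>\eps N_{t-1}\Big)\le\frac{k^2}{\eps^2n^2}.
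\]
If $t_n/\ln n\to\infty$, then on $\cP$ we have $N_{t_n-1}\ge n^2$ for large $n$. By the Borel--Cantelli lemma and \eqref{ratio}, almost surely on $\cP$,
\[
\liminf_{n\to\infty}\overline F_{t_n}\ge e^{-\lambda(1+\Delta)}\Pi(m_k).
\]
As $k\to\infty$ the right-hand side increases to $\Pi_\Delta(F)$, because $\Pi M_1=e^\lambda\Pi$. Applying the same bound to $1-F$, and using $\Pi_\Delta(1)=1$, we get $\overline F_{t_n}\to\Pi_\Delta(F)$ almost surely on $\cP$. Every sequence tending to infinity has a subsequence of this kind, so bounded convergence gives the $\mathbb L^2$ statement.

Likewise, $\E_x[Z_t[F]]\ge M_{t-1}m_k(x)$ and \eqref{mean} give $\liminf_t\widehat F_t(x)\ge\Pi_\Delta(F)$. We conclude again by considering $1-F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln} ii)]
Here $\bar\lambda=\lambda_0>0$. Let $\cH=\{0\}$ if \textbf{(LN0)} holds, and $\cH=\R_+$ otherwise. In both cases $r\ge\lambda_0+q$ on $\cH$, and the descendants of a cell in $\cH$ remain in $\cH$. Fix $\eps>0$ and set
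\[
W=\liminf_{t\to\infty}e^{-\lambda_0t}Z_t(\cH),\qquad Y_\eps=\limsup_{t\to\infty}e^{-\lambda_0t}Z_t((\eps,\infty)).
\]
By right-continuity, $Y_\eps$ can be computed along rational times. The result follows from the three almost sure statements
\begin{equation}\label{three}
Y_\eps<\infty,\qquad W>0\ \text{ on }\cP,\qquad Y_\eps=0\ \text{ on }\{W<\infty\},
\end{equation}
which we prove in this order.

\emph{Step 1.} For $\gamma>\lambda_0$ let $u_\gamma=G_\gamma\one_{[1/2,2]}$. Then $0<u_\gamma(1)<\infty$, $M_tu_\gamma\le e^{\gamma t}u_\gamma$, and $u_\gamma\ge u_\gamma(1)h^1_\gamma$. The maximal inequality for the supermartingale $e^{-\gamma t}Z_t(u_\gamma)$ gives
\[
\P_1\Big(\sup_{t\in\mathbb Q_+}e^{-\gamma t}Z_t(h^1_\gamma)>A\Big)\le\frac1A.
\]
By monotone convergence this remains true for $\gamma=\lambda_0$. By \eqref{descent}, $Y_\eps<\infty$.

\emph{Step 2.} We claim that under each $\P_x$ there is a random variable $0\le\widetilde W\le W$ with
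\begin{equation}\label{Wtilde}
\E_x[\widetilde W]\ge\one_{\cH}(x)+c\one_{\{x>\eps\}},\qquad\E_x[\widetilde W^2]\le C,
\end{equation}
where $c,C$ do not depend on $x$. For $x\in\cH$, a $\lambda_0$-thinning without freezing provides a variable $W'=\fM_\infty\le W$ which satisfies \eqref{thin}. This settles the case $x\le\eps$.

Suppose next that $x$ ranges over a compact subset of $(0,\infty)$. If $\cH=\{0\}$, the initial cell reaches $0$ before time $t_0$ with probability at least $c$, by Lemma \ref{lem:LN0}. On this event we let $\widetilde W$ be $e^{-\lambda_0t_0}$ times the variable $W'$ of this healthy cell, and otherwise $\widetilde W=0$. If $\cH=\R_+$, fix $y>0$ with $r(y)>\lambda_0+q(y)$. With probability at least $c$, the initial cell reaches $y$ and then divides before time $2$, and the thinning leaves one daughter unselected. We take $\widetilde W=W'$ plus, on this event, $e^{-2\lambda_0}$ times the variable $W'$ of the unselected daughter. In both cases the mean is at least $\one_{\cH}(x)+c$ and the second moment is bounded.

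Finally, for $x>L$, take $\widetilde W=\sum_ue^{-\lambda_0\tau_u}\widetilde W_u$, where the sum runs over the frozen cells of Lemma \ref{lem:descent} and $\widetilde W_u$ is the variable just constructed. Then \eqref{Wtilde} follows from \eqref{thin} and the Cauchy--Schwarz inequality. This proves the claim.

By \eqref{Wtilde}, $\P_x(W>0\mid\cF_t)\ge c\one_{\{Z_t((\eps,\infty))\ge1\}}$. As $\eps$ is arbitrary, L\'evy's zero-one law shows that $W>0$ on $\cP$.

\emph{Step 3.} Let $w_k(x)=\E_x[W\wedge k]$. Since $w_k(x)\ge\E_x[\widetilde W]-\E_x[\widetilde W^2]/k$, we have for large $k$
\[
w_k\ge(1-C/k)\one_{\cH}+(c/2)\one_{(\eps,\infty)}.
\]
Put $a=e^{-\lambda_0t}$. By the branching property, $W\ge a\sum_{u\in V_t}W_u$, where the $W_u$ are conditionally independent versions of $W$ started from the loads $X^u_t$. The inequality $e^{-s}\le1-s+s^2$ then gives
\[
\E_x[e^{-W}\mid\cF_t]\le\exp\big(-(1-ak)\,a\,Z_t(w_k)\big).
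\]
Let $t\to\infty$ along the rationals. The left-hand side tends to $e^{-W}$, hence
\[
W\ge(1-C/k)W+(c/2)Y_\eps.
\]
Letting $k\to\infty$ proves the last statement in \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln} iii)]
Suppose that $\cA\widetilde U\le\gamma\widetilde U+\psi$ on $(0,\infty)$, with $\psi\ge0$ locally bounded. Let $A_t=\widetilde U(x)+\int_0^te^{-\gamma s}Z_s(\psi)ds$. Apply \eqref{ito} at the first time $s\le t$ at which $A_s\ge b$ or $e^{-\gamma s}Z_s(\widetilde U)>a$, or at time $t$ if there is none. This gives the following form of Lenglart's inequality \cite{Lenglart}:
\begin{equation}\label{lenglart}
\P_x\Big(\sup_{s\le t}e^{-\gamma s}Z_s(\widetilde U)>a,\ A_t<b\Big)\le\frac ba.
\end{equation}

By Lemma \ref{lem:LN0} we may take $\gamma=-1$ and $\psi=C\widetilde U\one_{[\eps,\infty)}$ for a small $\eps$. Outside $\cP$ we then have $A_\infty<\infty$, so $e^tZ_t(\widetilde U)$ is almost surely bounded. As $\widetilde U\ge1$ on $(0,\infty)$, no infected cell remains after some time. Hence $\overline F_t\to F(0)\one_{\cS}$ outside $\cP$. Together with i), this settles the case $\lambda>\lambda_0$.

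If $\lambda\le\lambda_0$, Lemma \ref{lem:LN0} and \eqref{gap} also allow $\gamma<\lambda_0$ and $\psi=C\one_I$, with $I\subset(0,\infty)$ compact. By \eqref{three}, $e^{(\gamma-\lambda_0)t}A_t$ is almost surely bounded, and it tends to $0$ on $\{W<\infty\}$. By \eqref{lenglart}, the variables $e^{-\lambda_0t}Z_t(\widetilde U)$ are tight, and they tend to $0$ in probability on $\{W<\infty\}$.

Let $J_t$ be the number of cells at time $t+\Delta$ whose ancestor at time $t$ was infected. By Proposition \ref{prop:exist}, $\E_x[J_t\mid\cF_t]\le CZ_t(\widetilde U)$, so $e^{-\lambda_0t}J_t$ has the same two properties. On $\cP$ we have $\liminf_te^{-\lambda_0t}N_{t+\Delta}\ge W>0$. Whether $W$ is finite or not, it follows that $J_t/N_{t+\Delta}\to0$ in probability on $\cP$. Finally $|\overline F_t-F(0)|\le2\|F\|_\infty J_t/N_{t+\Delta}$ on $\cP$, and bounded convergence completes the proof.
\end{proof}

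\begin{proof}[Proof of Proposition \ref{prop:linear}]
Here $\Lambda=g-q$ and $\cA\,\id=\Lambda\,\id$, so $\lambda\le\Lambda$ by \eqref{ito}. We next show that $M_t\id(1)\ge e^{\Lambda t}$.

Let $\phi_n(x)=n(1-e^{-x/n})$. We have $0\le\phi_n'\le1$ and $|\phi_n''(x)|\le\min(1/n,1/x)$. Since $\mathfrak n$ is bounded at infinity, the functions $e_n=\cG\phi_n-g\phi_n$ satisfy $|e_n(x)|\le C(1+x)$ and tend to $0$ pointwise. As $\phi_n$ is subadditive, the division term in $\cA\phi_n$ is nonnegative. Therefore
\[
e^{-\Lambda t}Z_t(\phi_n)-\int_0^te^{-\Lambda s}Z_s(e_n)\,ds
\]
is a local submartingale. By Proposition \ref{prop:exist} it is dominated by an integrable variable on bounded intervals, so it is a submartingale. Taking expectations and letting $n\to\infty$ gives $e^{-\Lambda t}M_t\id(1)\ge1$.

Now suppose that $g>r(0)$ and $\lambda<\Lambda$. Choose $\gamma<\Lambda$ larger than $\lambda$, $\lambda_0$ and $\Lambda-K\mu$. By \eqref{lyap}, \eqref{ito} and Lemma \ref{lem:green},
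\[
e^{-\gamma t}M_tU(1)\le U(1)+CG_\gamma\one_I(1)<\infty\qquad\text{for all }t.
\]
This contradicts $M_t\id(1)\ge e^{\Lambda t}$. The remaining assertions are immediate.
\end{proof}

\subsection{Proofs of Section \ref{sec:test}}

We fix $r$, $K$, $q$, $\Theta$, $\sigma$ and $p$ as in Theorem \ref{thm:counter}. Then $r_*=r$, $\mu=\ln2$, and $N_t$ is nondecreasing. We write $\vartheta(x)=T(x)/\mu$, so that $\vartheta(x)\to\infty$ and $\vartheta(x)=o(\ln x)$.

The measure $\pi$ will have widely separated atoms $z_n$. Until the first jump of size $z_n$, the population grows at a rate strictly smaller than $\lambda$. The parasites brought by this jump stay in heavily infected cells for a time close to $\vartheta(z_n)$, during which they grow at rate $\Lambda$. They then produce far more cells than the rest of the population, in a time which is short compared with $\vartheta(z_n)$.

\subsubsection*{Construction of the model}
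Set
\[
\gamma=3r(1)+4,\qquad\Lambda=\gamma+K\mu.
\]
Let $h$ be a function on $\R_+$ with locally Lipschitz second derivative, such that $h'\ge1$, $h(x)=x$ on $[0,1]$, and $h(x)=xe^{KS(x)}$ for large $x$. If $K=0$ we take $h=\id$. Define
\[
\bar b(x)=\frac{\gamma h(x)-\sigma^2(x)h''(x)-r(x)\big(2h(x/2)-h(x)\big)}{h'(x)},\qquad b(x)=\min\big(\bar b(x),\Lambda x\big)-p(x).
\]
The function $b$ is locally Lipschitz and equals $(\gamma-1)x$ on $[0,1]$. At infinity, $xh'/h\to1$ and $h''/h\to0$, while \eqref{S} gives
\[
r(x)\Big(1-\frac{2h(x/2)}{h(x)}\Big)\ge r(x)\big(1-e^{-K\mu/r(x)}\big)\to K\mu.
\]
Hence $b(x)/x\to\Lambda$.

For $z\ge2$ let $H(z)=\sup_{x\ge0}(h(x+z)-h(x))/h'(x)$. The function $h'(x)$ is comparable to $e^{KT(x\vee1)}$, and $T(x+z)\le T(x\vee1)+T(z)+C$. Therefore
\begin{equation}\label{H}
z\le h(z)\le H(z)\le Cze^{K\mu\vartheta(z)}.
\end{equation}
Call a sequence $(z_n)_{n\ge1}$ \emph{admissible} if $z_1\ge2$ and $z_{n+1}\ge z_nH(z_n)$. For such a sequence we set
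\[
\pi_n=\frac{2^{-n}}{H(z_n)},\qquad\pi=\sum_{n\ge1}\pi_n\delta_{z_n},\qquad g=b+p\int z\,\pi(dz).
\]
By \eqref{H}, $\int z\,\pi(dz)\le1$ and $\int ze^{KT(z)}\pi(dz)<\infty$. Assumptions \textbf{R} and \textbf{UD} hold. We have $g(x)\le\Lambda x$ and $g(x)/x\to\Lambda$, so the notation $\Lambda$ agrees with Section \ref{sec:lln}. If $K=0$, then $H=\id$ and $g(x)=\gamma x$. Near $0$ the load is a geometric Brownian motion between jumps, so it stays positive.

The \emph{$n$-th truncated model} is obtained by suppressing the jumps $z_k$, $k\ge n$, while keeping the drift $b$ between jumps. It depends only on $z_1,\dots,z_{n-1}$. Its first moment semigroup $M^{(n)}$ has generator
\[
\cA_nf(x)=b(x)f'(x)+\sigma^2(x)f''(x)+r(x)\big(2f(x/2)-f(x)\big)+p(x)\sum_{k<n}\pi_k\big(f(x+z_k)-f(x)\big),
\]
and $\cA=\cA_\infty$. The definitions of $b$ and $H$ give
\begin{equation}\label{h}
\cA_nh\le\gamma h-2^{1-n}p,\qquad\cA h\le\gamma h.
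\end{equation}
In particular $\lambda\le\gamma$, both in the full model and in the truncated ones.

\subsubsection*{The progeny of a heavily infected cell}

\begin{lemma}\label{lem:giant}
Let $\delta\in(0,1)$ and $\ell>0$. There is $L\ge\ell$ such that the following hold as $x\to\infty$, uniformly over admissible sequences.
\begin{itemize}
\item[i)] For $x$ large enough and $s\le(1-\delta)\vartheta(x)$, we have $M_s\one_{[0,\ell]}(x)\le x$.
\item[ii)] With $\P_x$-probability tending to one, at least
\[
\frac x{4L}\,e^{(\Lambda-\delta)(1-\delta)\vartheta(x)}
\]
cells of $\cL_{[0,L]}$ are frozen by time $(1+\delta)\vartheta(x)$. Their loads belong to $[L/2,L]$.
\end{itemize}
\end{lemma}

\begin{proof}
We use $\pi$ only through $\int z\,\pi(dz)\le1$, which gives the uniformity. Let $U_0\ge1$ be a $C^2$ function equal to $x-1$ for large $x$. It is Lipschitz, so $\cA U_0\le C_0U_0$ with $C_0>0$ independent of the sequence. Thus
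\begin{equation}\label{C0}
M_t1(y)\le C(1+y)e^{C_0t}.
\end{equation}
Define $A$ by $A\mu\delta=2\Lambda+3+C_0$, and let
\[
v_+(y)=ye^{AS(y)},\qquad v_-(y)=ye^{-AS(6y)}.
\]
Consider also the \emph{pruned} population, in which a cell is removed when it makes a jump larger than its current load. Let $\widetilde\cA$ be its first moment generator.

As $y\to\infty$, $yv_\pm'/v_\pm\to1$ and $v_\pm''/v_\pm\to0$. The jump terms in $\cA v_-$ and in $\widetilde\cA v_+$ are at most $Cv_-(y)/y$ and $Cv_+(y)/y$ respectively. By \eqref{S}, $S(y)-S(y/2)\ge\mu/r(y)$ and $S(6y)-S(3y)\le\mu\varrho(3y)\le\mu/r(y)$. Hence
\[
r(y)\Big(\frac{2v_\pm(y/2)}{v_\pm(y)}-1\Big)\le r(y)\big(e^{\mp A\mu/r(y)}-1\big)\to\mp A\mu.
\]
We can therefore choose $L\ge\ell\vee e$ such that, on $(L,\infty)$,
\[
\cA v_-\le(\Lambda+1+A\mu)v_-,\qquad\widetilde\cA v_+\le(\Lambda+1-A\mu)v_+,\qquad b(y)-1\ge(\Lambda-\delta)y.
\]

Freeze the cell lines in $[0,L]$; the frozen loads lie in $[L/2,L]$. Write $\vartheta=\vartheta(x)$, and let $P_t$ be the total load of the unfrozen cells of the pruned population. By \eqref{S}, $v_\pm(x)\le xe^{\pm A\mu\vartheta}$, and $v_+\ge\id$ on $(L,\infty)$. So \eqref{ito} gives
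\begin{align}
\E_x\big[\#\{u:\tau_u\le(1-\delta)\vartheta\}\big]&\le C_Lxe^{(\Lambda+1-A\mu\delta)\vartheta}\le C_Lxe^{-(C_0+1)\vartheta},\label{early}\\
\E_x\big[P_{(1+\delta)\vartheta}\big]&\le xe^{(2\Lambda+2-A\mu\delta)\vartheta}\le xe^{-\vartheta}.\label{late}
\end{align}
Every cell with load at most $\ell$ descends from a frozen cell. Thus \eqref{early} and \eqref{C0} prove i).

For ii), let $\Lambda'=\Lambda-\delta$ and consider, in the pruned population,
\[
Y_t=e^{-\Lambda't}P_t+\sum_{\tau_u\le t}e^{-\Lambda'\tau_u}X^u_{\tau_u}.
\]
Divisions and freezing do not change $Y$. An unfrozen cell with load $y$ contributes to the drift of $Y$ at least $e^{-\Lambda't}(b(y)-y\,\pi((y,\infty))-\Lambda'y)$, which is nonnegative. It contributes to the bracket of the martingale part at rate
\[
e^{-2\Lambda't}\Big(2+\int(z\wedge y)^2\pi(dz)\Big)\le3ye^{-2\Lambda't}.
\]
Since $\E_x[P_t]\le xe^{\Lambda t}$ and $2\Lambda'-\Lambda\ge1$, the total bracket has mean at most $3x$. Hence $Y_{(1+\delta)\vartheta}\ge x/2$ with probability at least $1-12/x$.

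By \eqref{early} and \eqref{late}, with probability tending to one, the cells frozen by time $(1-\delta)\vartheta$ and the unfrozen cells together contribute at most $x/4$ to $Y_{(1+\delta)\vartheta}$. Each of the other cells contributes at most $Le^{-\Lambda'(1-\delta)\vartheta}$. This proves ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We work under $\P_1$ and choose the $z_n$ by induction. Suppose that $z_1,\dots,z_{n-1}$ are fixed. The constants $C_n$ below depend on them, but not on $z_n,z_{n+1},\dots$

\emph{Step 1: the truncated model.} Let $\Phi(x)=x^{-1}+x^2$. On $(0,1]$,
\[
\cA_n(x^{-1})\le(-\gamma+3+3r(1))x^{-1}=-x^{-1},\qquad\cA_n(x^2)\le C_nx.
\]
At infinity $\cA_n\Phi/\Phi\to-\infty$, because $r\to\infty$. Hence
\begin{equation}\label{Phi}
\cA_n\Phi\le-\Phi+C_np.
\end{equation}
Since the loads stay positive, \eqref{ito} applies to $\Phi$. By \eqref{h} and \eqref{Phi}, $\cA_n(h+\eps\Phi)\le\gamma h$ for some $\eps>0$. As $h\le C\Phi$, we have $\gamma h\le(\gamma-\eta)(h+\eps\Phi)$ for some $\eta=\eta_n\in(0,1)$. Consequently
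\begin{equation}\label{trunc}
M^{(n)}_t\Phi\le C_ne^{(\gamma-\eta)t}\Phi.
\end{equation}

Fix $\ell_0$, independent of $n$, with $r(\ell_0)\ge3\gamma$. The truncated model has bounded jumps and satisfies $r-q\ge\lambda_0>0$, so Theorem \ref{thm:lln} applies to it. Its empirical distribution converges almost surely to $\delta_0$ or to a measure $\Pi^{(n)}$, with eigenvalue $\lambda^{(n)}\le\gamma$. Integrating $M^{(n)}_t1=1+\int_0^tM^{(n)}_sr\,ds$ against $\Pi^{(n)}$ shows that $\Pi^{(n)}(r)=\lambda^{(n)}$. So $\Pi^{(n)}([\ell_0,\infty))\le1/3$. In the truncated model we thus have, almost surely,
\begin{equation}\label{tight}
Z_t([0,\ell_0])\ge N_t/2\quad\text{for all large }t.
\end{equation}

\emph{Step 2: two estimates in the full model.} Let $f$ be smooth and nonincreasing, with $\one_{[0,n]}\le f\le\one_{[0,2n]}$. Jumps do not increase $f$, and $\cA f$ vanishes on $(4n,\infty)$. So $\cA f\le D_n$ for a constant $D_n>0$ which does not depend on $\pi$. Choose $\delta\in(0,1/2)$ such that
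\[
(\Lambda-\delta)(1-\delta)>\Lambda-\eta/4,\qquad3nD_n\delta\le\eta/8.
\]
Write
\[
z=z_n,\qquad\vartheta=\vartheta(z),\qquad s_-=(1-\delta)\vartheta,\qquad s_+=(1+2\delta)\vartheta.
\]
Below, $z$ is large. ``With high probability'' means with probability tending to one as $z\to\infty$, uniformly over the admissible choices of $z_{n+1},z_{n+2},\dots$

We apply Lemma \ref{lem:giant} with $\ell=2n$. Point i) gives $M_sf(y)\le y$ for $y\ge z$ and $s\le s_-$. Decompose each cell line at its first jump of index $k\ge n$. Since $p(x)\sum_{k\ge n}\pi_k(x+z_k)\le x+1\le2\Phi(x)$, we get from \eqref{trunc}
\begin{equation}\label{upper}
M_{s_-}f\le M^{(n)}_{s_-}\Phi+2\int_0^{s_-}M^{(n)}_s\Phi\,ds\le C_ne^{(\gamma-\eta)\vartheta}\Phi.
\end{equation}
Since $\vartheta(2z)-\vartheta(z)\to0$, point ii) gives
\begin{equation}\label{lower}
\inf_{z\le y\le2z}\P_y\big(N_{s_+-1}\ge ze^{(\Lambda-\eta/4)\vartheta}\big)\to1.
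\end{equation}

\emph{Step 3: the first large jump.} Let $\tau$ be the time of the first jump of index $k\ge n$ in the population, and let $\bar\pi=\sum_{k\ge n}\pi_k\le1/z$. Before $\tau$ the population follows the truncated model, and $\tau$ occurs at rate $\bar\pi Z_s(p)$. In particular $\bar\pi\,\E_1[\int_0^\tau Z_s(p)ds]\le1$. By \eqref{Phi}, \eqref{ito} and \eqref{H},
\begin{equation}\label{tau}
\E_1\Big[Z_{\tau-}(\Phi)\one_{\{\tau<\infty\}}+\int_0^\tau Z_s(\Phi)ds\Big]\le\frac{C_n}{\bar\pi}\le C_nze^{K\mu\vartheta}.
\end{equation}
As $Z_s(\Phi)\ge1$, the time $\tau$ is almost surely finite. Admissibility gives $\sum_{k>n}\pi_k\le\pi_n/z$, so the jump at $\tau$ has size $z$ with high probability. The probability that it starts from a load larger than $z$ is at most
\[
\bar\pi z^{-2}\,\E_1\Big[\int_0^\tau Z_s(\Phi)ds\Big]\le C_nz^{-2}.
\]
So the event $E$ that this jump produces a load in $[z,2z]$ has high probability. By the strong Markov property, \eqref{upper} and \eqref{tau},
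\[
\E_1[Z_{\tau+s_-}(f)\one_E]\le2z+C_nze^{(\Lambda-\eta)\vartheta}.
\]
Together with Markov's inequality and \eqref{lower}, this shows that with high probability
\begin{equation}\label{burst}
Z_{\tau+s_-}(f)\le ze^{(\Lambda-\eta/2)\vartheta}\qquad\text{and}\qquad N_{\tau+s_+}\ge ze^{(\Lambda-\eta/4)\vartheta}.
\end{equation}

Such fast growth is unlikely while a fixed fraction of the cells have small loads. Let
\[
\zeta=\inf\{t\ge\tau+s_-:Z_t(f)<N_t/n\}.
\]
For $\tau+s_-\le t<\zeta$ we have $Z_t(\cA f)\le D_nN_t\le nD_nZ_t(f)$. Hence $e^{-nD_n(t-\tau-s_-)}Z_t(f)$, started at $\tau+s_-$ and stopped at $\zeta$, is a nonnegative supermartingale. Suppose that \eqref{burst} holds and that $\zeta>\tau+s_+$. Then the initial value of this supermartingale is at most $ze^{(\Lambda-\eta/2)\vartheta}$, and its value at time $\tau+s_+$ is at least $n^{-1}ze^{(\Lambda-3\eta/8)\vartheta}$. This has probability at most $ne^{-\eta\vartheta/8}$. Therefore, with high probability,
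\begin{equation}\label{goal1}
Z_t([0,n])<N_t/n\quad\text{for some }t\ge s_-.
\end{equation}

\emph{Step 4: the means.} The jump rate of a cell is at most $1$, and the dynamics between jumps does not depend on $\pi$. So there is $c>0$, independent of the sequence, such that
\begin{equation}\label{first}
\P_1\big(\text{the initial cell makes a jump $z_n$ from a load in $[1/2,2]$ before time }1\big)\ge c\pi_n.
\end{equation}
With \eqref{lower} and \eqref{H}, this gives $M_{s_+}1(1)\ge C_n^{-1}e^{(\gamma-\eta/4)\vartheta}$.

Suppose that $M_t1(1)\le nM_tf(1)$ for all $t\in[s_-,s_+]$. Then $\cA f\le D_n$, Gronwall's lemma and \eqref{upper} give
\[
M_{s_+}1(1)\le ne^{3nD_n\delta\vartheta}M_{s_-}f(1)\le C_ne^{(\gamma-7\eta/8)\vartheta}.
\]
This is impossible for large $z$. Hence there is $s_n\in[s_-,s_+]$ such that
\begin{equation}\label{goal2}
M_{s_n}\one_{[0,n]}(1)<M_{s_n}1(1)/n.
\end{equation}
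On the other hand, by \eqref{C0}, $\P_1(\tau\le s_+)\le C\bar\pi e^{C_0s_+}$. This tends to $0$, because $\vartheta=o(\ln z)$. So with high probability the population agrees with the truncated model up to time $s_+$. By \eqref{tight}, with high probability,
\begin{equation}\label{goal3}
Z_t([0,\ell_0])\ge N_t/2\quad\text{for all }t\in[s_-,s_+].
\end{equation}

\emph{Step 5: conclusion.} We fix $z_n$ so large that admissibility is respected, $\vartheta(z_n)\ge n^2$, \eqref{goal2} holds, and \eqref{goal1} and \eqref{goal3} hold with probability at least $1-2^{-n}$, whatever the later terms. This completes the induction. Point i) of the theorem follows from \eqref{goal1} and the Borel--Cantelli lemma. Point ii) follows from \eqref{goal2} and \eqref{goal3}.

It remains to show that $\lambda=\gamma$, which gives $\lambda>\lambda_0$ and $K\mu=\Lambda-\lambda$. We know that $\lambda\le\gamma$. Let $0<\beta<\gamma$, and choose $\delta$, now independent of $n$, such that
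\[
d:=(\Lambda-\delta)(1-\delta)-K\mu-\beta(1+2\delta)>0.
\]
Take $L$ from Lemma \ref{lem:giant}, with $\ell=1$. By Lemma \ref{lem:cell} i), $G_\beta\one_{[1/2,2]}$ is bounded below on $[L/2,L]$. Combining \eqref{first}, Lemma \ref{lem:giant} ii) and \eqref{H}, we get for all large $n$
\[
G_\beta\one_{[1/2,2]}(1)\ge c\,2^{-n}e^{d\vartheta(z_n)}\ge c\,2^{-n}e^{dn^2}.
\]
The left-hand side is therefore infinite, and $\lambda\ge\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
In a standard model, $\mathfrak n$ is bounded at infinity and $r-q\ge\lambda_0$. Under a), condition \eqref{MK} holds for all $K$. Proposition \ref{prop:linear} and Theorem \ref{thm:lln} then give b) and d), and b) implies c). If a) fails, Theorem \ref{thm:counter} with $K=0$ provides a standard model with $g>r(0)$ and $\P_1(\cP)=1$. Its point i) contradicts c). Its point ii) contradicts d), with $\Delta=0$ and $F=\one_{[0,\ell_0]}$.
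\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:cell}}

Let $J$ be a bounded open interval, let $\zeta_J$ be the exit time of $\fX$ from $J$, and let $\eps\le1$. We bound the Brownian integral and the jumps smaller than $1$ by Doob's $\mathbb L^2$ inequality, and the other terms of \eqref{sde} in $\mathbb L^1$. This gives, for all starting points in $J$,
\begin{equation}\label{short}
\E\Big[\sup_{t\le\eps\wedge\zeta_J}|\fX_t-\fX_0|\Big]\le C_J\sqrt\eps.
\end{equation}

\emph{Point i).} We may assume that $\delta<1\wedge\min I$. Let $J$ be the open $\delta$-neighbourhood of $I$, and fix $\eps<\delta$ with $C_J\sqrt\eps\le\delta/4$. Let $\varphi$ be the piecewise linear function with
\[
\varphi(0)=x,\qquad\varphi(\eps/2)=y+\delta/2,\qquad\varphi(\eps)=y-\delta/2.
\]
Let $E$ be the event that $|\fX-\varphi|<\delta/2$ on $[0,\eps]$. On $E$ the load stays in the required interval, and $\fX_{\eps/2}>y>\fX_\eps$. As it has no negative jumps, it hits $y$.

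Let $\P'$ be the probability measure whose density is the stochastic exponential of
\[
\int_0^{\eps\wedge\zeta_J}\frac{\varphi'(s)}{\sqrt{2\sigma^2(\fX_s)}}\,dB_s.
\]
The integrand is bounded uniformly in $x,y\in I$, hence so is the second moment of this density. By Girsanov's theorem, up to time $\eps\wedge\zeta_J$ this change of measure adds the drift $\varphi'$ and leaves the compensator of the jumps unchanged. So the argument for \eqref{short} applies to $\fX-\varphi$ under $\P'$, and gives $\P'(E)\ge1/2$. By the Cauchy--Schwarz inequality, $\P(E)\ge c$. Given $E$, the cell neither divides nor dies before time $\eps$ with probability at least $e^{-\eps\sup_J(r+q)}$.

\emph{Point ii).} We use a coupling by reflection, as in \cite{LR}. Fix $x>0$ and let $J=(x-d,x+d)$ for a small $d$. Take $x_1>x_2$ within $d/2$ of $x$. Let $\fX^1,\fX^2$ solve \eqref{sde} from these points, with the same Poisson measure and with Brownian motions $B$ and $-B$. Let $\zeta$ be their meeting time. Let $\zeta'$ be the first time at which one of the two cells leaves $J$, divides or dies.

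Since $p$ is nondecreasing, $D=\fX^1-\fX^2$ has only positive jumps as long as it is positive. So it is positive until $\zeta$. By concavity, the compensated jumps do not increase the drift of $\sqrt D$. Before $\zeta\wedge\zeta'$, this drift is thus at most
\[
\Big(\sup_J|g|\Big)D^{-1/2}-\Big(\inf_J\sigma^2\Big)D^{-3/2},
\]
which is at most $-1$ if $d$ is small enough. Hence $\E[\zeta\wedge\zeta']\le\sqrt{x_1-x_2}$. With \eqref{short}, we obtain for every $\eps\le1$
\[
\P(\zeta\ge\zeta'\wedge1)\le\P(\zeta'\le\eps)+\P(\zeta\wedge\zeta'\ge\eps)\le C\sqrt\eps+\frac{\sqrt{x_1-x_2}}\eps.
\]
On $\{\zeta<\zeta'\wedge1\}$ we let the two populations coincide after time $\zeta$. The total variation distance between the two laws of $Z_1$ therefore tends to $0$ as $x_1-x_2\to0$.\qed

\begin{thebibliography}{99}

\bibitem{BBC} V. Bansaye, T. Berah and B. Cloez. Strong law of large numbers and $L\log L$ condition for supercritical branching processes. arXiv:2503.03324, 2025.

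\bibitem{BT} V. Bansaye and V. C. Tran. Branching Feller diffusion for cell division with parasite infection. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 8:95--127, 2011.

\bibitem{BW1} J. Bertoin and A. R. Watson. A probabilistic approach to spectral analysis of growth-fragmentation equations. \emph{J. Funct. Anal.}, 274:2163--2204, 2018.

\bibitem{BW2} J. Bertoin and A. R. Watson. The strong Malthusian behavior of growth-fragmentation processes. \emph{Ann. H. Lebesgue}, 3:795--823, 2020.

\bibitem{HW} E. Horton and A. R. Watson. Strong laws of large numbers for a growth-fragmentation process with bounded cell sizes. arXiv:2012.03273, 2020.

\bibitem{Jagers} P. Jagers. General branching processes as Markov fields. \emph{Stochastic Process. Appl.}, 32:183--212, 1989.

\bibitem{Kimmel} M. Kimmel. Quasistationarity in a branching model of division-within-division. In \emph{Classical and Modern Branching Processes}, pages 157--164. Springer, 1997.

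\bibitem{Lenglart} E. Lenglart. Relation de domination entre deux processus. \emph{Ann. Inst. H. Poincar\'e Sect. B}, 13:171--179, 1977.

\bibitem{LR} T. Lindvall and L. C. G. Rogers. Coupling of multidimensional diffusions by reflection. \emph{Ann. Probab.}, 14:860--872, 1986.

\bibitem{Marguet} A. Marguet. A law of large numbers for branching Markov processes by the ergodicity of ancestral lineages. \emph{ESAIM Probab. Stat.}, 23:638--661, 2019.

\bibitem{MS} A. Marguet and C. Smadi. Parasite infection in a cell population with deaths. arXiv:2010.16070, 2020.

\bibitem{MS2} A. Marguet and C. Smadi. Spread of parasites affecting death and division rates in a cell population. arXiv:2211.08265, 2022.

\bibitem{MS3} A. Marguet and C. Smadi. Parasite infection in a cell population: role of the partitioning kernel. arXiv:2305.06962, 2023.

\bibitem{Nerman} O. Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete}, 57:365--395, 1981.

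\bibitem{PP} S. Palau and J. C. Pardo. Branching processes in a L\'evy random environment. \emph{Acta Appl. Math.}, 153:55--79, 2018.

\end{thebibliography}

\end{document}
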